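\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheoremstyle{custom}{}{}{}{}{\bfseries}{:}{.25em}{}
\theoremstyle{custom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\pe}{p_{\rm e}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}

\title{The Exact Order of the Latency of Simplified Successive Cancellation Decoding of Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent This work determines, up to constant factors, the latency of simplified successive cancellation (SSC) decoding of polar codes on every binary memoryless symmetric channel $W$. For the usual capacity-approaching construction of block length $N$ and rate $R$, the latency is $\Theta(N(I(W)-R))$. This sharpens the upper bound $O(N^{1-1/\mu})$ of Mondelli, Hashemi, Cioffi, and Goldsmith, where $\mu$ bounds the scaling exponent, and supplies the matching lower bound. Fast-SSC decoding has the same order of latency, as those authors conjectured, and no other frozen set with a comparable gap to capacity does better. At a fixed rate below capacity, the code built on the best synthetic channels has latency $\Theta(N/\sqrt{\log N})$. On erasure channels, the latency averaged over any interval of erasure probabilities is $\Theta(N^{1-1/\mu_*}(\log N)^{\beta})$ with $\beta\approx 0.62$, so the pure power law fails at the critical exponent $\mu_*$.
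\end{abstract}

\section{Introduction}\label{sec:intro}

Ar\i kan's polar codes \cite{Ari09} reach the capacity $I(W)$ of any binary memoryless symmetric (BMS) channel $W$ under successive cancellation (SC) decoding. At a fixed rate, their error probability is roughly $2^{-\sqrt N}$, where $N$ is the block length \cite{ArT09,HU10,HMTU13}. At a fixed error probability, their gap to capacity decays polynomially in $N$ \cite{HAU14,GX15}. This decay is customarily written as $N^{-1/\mu}$, and $\mu$ is called the \emph{scaling exponent}. The best bounds valid for all BMS channels are $\mu\ge 3.579$ \cite{HAU14} and $\mu\le 4.63$ \cite{WLVG}, the latter improving on $4.714$ \cite{MHU16}. For the binary erasure channel (BEC), $\mu\le 3.639$ \cite{MHU16}, and the numerical estimate is $3.627$ \cite{HAU14}.

SC decoding visits the $2N-1$ nodes of a binary tree one at a time. The \emph{simplified} SC (SSC) decoder \cite{AYK11} skips the subtrees whose bits are all frozen or all information bits. The Fast-SSC decoder \cite{Sarkis14} and its refinements \cite{HA17} skip further patterns. Mondelli, Hashemi, Cioffi, and Goldsmith \cite{MHCG} proved that the SSC latency is $O(N^{1-1/\mu})$ for every $\mu$ certified by a certain test function. On numerical grounds, they suggested that this bound is tight and conjectured that Fast-SSC has the same asymptotic behavior. They also asked for rigorous lower bounds and for constructions with smaller latency. Hashemi \emph{et al.} \cite{HMFVCG} extended the upper bound to decoders with limited parallelism, and Wang and Duursma \cite{WD19} used pruning to reduce the complexity per bit. We are not aware of an earlier matching lower bound on the latency.

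This paper finds the order of the latency. Theorem~\ref{th:main} gives a formula for it in terms of the number of un-polarized channels. The formula holds for every BMS channel, from constant error probability down to the fixed-rate regime, and it is unaffected by pruning constituent codes of bounded dimension or redundancy. For the code considered in \cite{MHCG}, it reads
\begin{equation}\label{eq:headline}
\text{latency}=\Theta\big(N(I(W)-R)\big).
\end{equation}
In words, the number of time steps is proportional to the number of bits by which the code falls short of capacity. Theorem~\ref{th:any} determines the best trade-off between latency and rate over all frozen sets, under a constraint on the actual SC error probability. Theorem~\ref{th:bec} evaluates the formula for erasure channels and exhibits a logarithmic factor.

One point is left open. It is not known whether the scaling exponent of an individual channel exists as a limit \cite[Question 1]{HAU14}, and we do not settle this. None of our theorems assumes it. For the same reason, the closed form in Theorem~\ref{th:bec} is proved on average over the erasure probability.

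Section~\ref{sec:prel} collects the definitions. Sections~\ref{sec:main}, \ref{sec:any}, and \ref{sec:bec} state and prove the three theorems, and Section~\ref{sec:concl} concludes. The intermediate lemmas are proved in Appendix~\ref{app:proofs}.

\section{Polar Coding Preliminaries}\label{sec:prel}

Throughout, $N=2^n$, logarithms are in base $2$, and $W$ is a BMS channel with $0<I(W)<1$. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $W$ and on the fixed parameters $t$, $\gamma$, $\pe$. We write $f\asymp g$ for $cg\le f\le Cg$. Statements about codes are meant for all sufficiently large $n$.

\subsection{Channel Polarization}

Let $W^0$ and $W^1$ be the worse and the better channel produced by one polarization step \cite{Ari09}. A word $\omega\in\{0,1\}^d$ is a \emph{node} at depth $d$, and $W^\omega$ is the channel obtained by applying the letters of $\omega$ from left to right. Denote by $I_\omega$ its capacity and by $Z_\omega\in(0,1)$ its Bhattacharyya parameter. We use the standard relations \cite{Ari09}, \cite[Chapter 4]{RiU08}, \cite[Section I]{HAU14}
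\begin{gather}
Z_{\omega1}=Z_\omega^2,\qquad Z_\omega\sqrt{2-Z_\omega^2}\le Z_{\omega0}\le 2Z_\omega-Z_\omega^2,\label{eq:Z}\\
I_{\omega0}+I_{\omega1}=2I_\omega,\qquad I_\omega^2\le I_{\omega0}\le I_\omega,\label{eq:I}\\
1-Z_\omega\le I_\omega\le\sqrt{1-Z_\omega^2}\le 1-Z_\omega^2/2.\label{eq:IZ}
\end{gather}
In terms of $x_\omega=-\log Z_\omega$, \eqref{eq:Z} gives
\begin{equation}\label{eq:x}
x_{\omega1}=2x_\omega,\qquad x_\omega-1\le x_{\omega0}\le x_\omega .
\end{equation}

\subsection{Scaling Exponent}

We measure the amount of un-polarized channels at depth $d$ by
\begin{equation}
S_d=\sum_{\omega\in\{0,1\}^d}I_\omega(1-I_\omega).
\end{equation}
By Lemma~\ref{lem:growth} below, $S_d$ has the order of the number of nodes at depth $d$ with $Z_\omega\in[\delta,1-\delta]$, for a small fixed $\delta$. We say that $W$ \emph{has scaling exponent} $\mu$ if $S_n=N^{1-1/\mu+o(1)}$.

\subsection{Construction}

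A polar code is specified by a partition of the \emph{leaves} $\{0,1\}^n$ into an information set $\cA$ and a frozen set $\cF$. Its rate is $R=|\cA|/N$. We let the SC decoder break ties with a fair coin. By symmetry, its block error probability then does not depend on the information bits or on the frozen values, and it is at most $\sum_{\omega\in\cA}Z_\omega$ \cite{Ari09}. By \eqref{eq:I},
\begin{equation}\label{eq:gap}
N(I(W)-R)=\sum_{\omega\in\cF}I_\omega-\sum_{\omega\in\cA}(1-I_\omega).
\end{equation}

\begin{definition}[Threshold code]
A \emph{threshold code} $\mathcal C(\ell,W,N)$ has $\omega\in\cA$ whenever $x_\omega>\ell$, and $\omega\in\cF$ whenever $x_\omega<\ell$. Leaves with $x_\omega=\ell$ may be assigned arbitrarily.
\end{definition}

The code studied in \cite{MHCG,HMFVCG} is a threshold code with $\ell=\log(N/\pe)$, where $\pe\in(0,1)$ is a fixed target error probability.

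\subsection{Simplified Successive Cancellation Decoding}

As in \cite{MHCG}, the latency of a fully parallel decoder is the number of nodes in its decoding tree.

\begin{definition}[Simple nodes and latency]
Let $t\ge0$ be an integer. A node is \emph{$t$-simple} if it has at most $t$ information leaves or at most $t$ frozen leaves. The latency $\cL_t$ is the number of nodes that remain after deleting all descendants of $t$-simple nodes.
\end{definition}

Thus $\cL_0$ is the latency of SSC decoding, and $\cL_t\le\cL_0$. Repetition and single parity-check nodes are $1$-simple, so the latency of Fast-SSC decoding lies between $\cL_1$ and $\cL_0$. The additional nodes of \cite{HA17} are $4$-simple, and any node with at most $2t+1$ leaves is $t$-simple. The descendants of a $t$-simple node are $t$-simple, and hence
\begin{equation}\label{eq:count}
\cL_t=1+2\,\#\{\text{nodes that are not $t$-simple}\}.
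\end{equation}

\section{Order of the Latency of SSC Decoding}\label{sec:main}

For $0\le j\le d$, define
\begin{equation}
\Lambda_d(j)=\sum_{k=j}^{d}\binom kj S_{d-k}.
\end{equation}

\begin{theorem}[Order of the latency]\label{th:main}
Fix $t\ge0$. Consider a threshold code $\mathcal C(\ell,W,N)$ of rate $R$ with $n\le\ell\le N^{0.55}$, and set $r=\lceil\log\ell\rceil$. Then, uniformly in $\ell$,
\begin{equation}\label{eq:main1}
\cL_t\asymp\Lambda_n(r).
\end{equation}
If in addition $\ell\le N^\gamma$ for a fixed $\gamma<1/2$, then
\begin{equation}\label{eq:main2}
\cL_t\asymp N(I(W)-R).
\end{equation}
The constants, and how large $n$ has to be, depend on $W$ only through a lower bound on $Z(W)(1-Z(W))$.
\end{theorem}

\begin{remark}[Range of the threshold]
For $\ell<n$ the bound $N2^{-\ell}$ on the error probability is vacuous, and for $\ell>N^{0.55}$ the rate tends to $0$ \cite{ArT09}. Formula \eqref{eq:main1} covers everything in between.
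\end{remark}

The idea behind \eqref{eq:main1} is that most visited nodes are close to the leaves and have $x_\omega$ of order $\ell$. A path to such a node leaves the un-polarized region for the last time at some depth $n-k$. It then has to double $x_\omega$ about $r$ times in the remaining $k$ steps. Counting doublings in this way goes back to \cite{ArT09,HU10}. Here the count has to be accurate up to a constant factor, which takes three lemmas.

The first lemma controls the growth of $S_d$, using test functions of the kind employed in \cite{HAU14,GX15,MHU16}. Put $g(z)=z(1-z)$ and $S'_d=\sum_{\omega\in\{0,1\}^d}\sqrt{g(Z_\omega)}$.

\begin{lemma}[Growth of the number of un-polarized channels]\label{lem:growth}
There are an absolute constant $\rho_0\in(1,2)$ and a constant $\delta\in(0,1/2)$ such that, for all $d\ge0$:
\begin{enumerate}[(a)]
\item $\frac32S_d\le S_{d+1}\le2S_d$;
\item $S'_d\asymp S_d$ and $S'_{d+1}\le\rho_0S'_d$;
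\item at least $2S_d$ nodes at depth $d$ have $Z_\omega\in[\delta,1-\delta]$.
\end{enumerate}
\end{lemma}

To remove boundary effects, set $S_{-i}=3^{-i}S_0$ for $i\ge1$, and define
\begin{equation}
\Psi_d(j)=\sum_{k\ge j}\binom kj S_{d-k},\qquad d\in\mathbb Z,\ j\ge0.
\end{equation}
We will also need the negative binomial identity, valid for $\rho>1$,
\begin{equation}\label{eq:G}
G_\rho(j):=\sum_{k=j}^n\binom kj\rho^{-k}=\frac{\rho}{(\rho-1)^{j+1}}\,\mathbb P\big(\mathrm{Bin}(n+1,1-1/\rho)>j\big).
\end{equation}

\begin{lemma}[Regularity of $\Psi$]\label{lem:psi}
\leavevmode
\begin{enumerate}[(a)]
\item For all $d$ and $j\ge0$, we have $\Psi_{d+1}(j+1)=\Psi_d(j+1)+\Psi_d(j)$, $\Psi_0(j)=\frac32S_02^{-j}$, and
\[
\frac32\le\frac{\Psi_{d+1}(j)}{\Psi_d(j)}\le3,\qquad \frac12\le\frac{\Psi_d(j)}{\Psi_d(j+1)}\le2 .
\]
\item If $1\le j\le0.6\,d$, then $\Psi_d(j)\le9\sum_{k=j}^{\min(d,4j)}\binom kjS_{d-k}$. In particular, $\Psi_d(j)\asymp\Lambda_d(j)$.
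\item If $\gamma<1/2$ is fixed, $n$ is large, and $1\le r\le\gamma n+1$, then $\sum_{j=0}^r\Psi_n(j)\le C\Psi_n(r)$.
\end{enumerate}
\end{lemma}

By part (a), a bounded shift of $d$ or $j$ changes $\Psi_d(j)$ by a bounded factor. We use this without further mention. The third lemma shows that $\Psi_d(j)$ counts the nodes with $x_\omega$ of order $2^j$.

\begin{lemma}[Number of channels of given reliability]\label{lem:count}
There is a constant integer $D$ such that:
\begin{enumerate}[(a)]
\item for all $d,j\ge0$, at most $C\Psi_d(j)$ nodes at depth $d$ have $2^{j-1}<x_\omega\le2^j$;
\item for $D\le j\le0.6\,d$, at least $c\Psi_d(j)$ nodes at depth $d$ have $2^{j-D}\le x_\omega\le2^j$.
\end{enumerate}
\end{lemma}

In all three lemmas, the constants depend on $W$ only through a lower bound on $g(Z(W))$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:psi}(b), we may replace $\Lambda_n(r)$ by $\Psi_n(r)$. Note that $\Psi_n(r)\ge S_{n-r}\to\infty$ and that $2^{r-1}<\ell\le2^r$.

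\emph{Upper bound on $\cL_0$.} Let $\omega$ be a node at depth $n-k$ that is not $0$-simple. It has an information leaf and a frozen leaf, so \eqref{eq:x} gives $2^kx_\omega\ge\ell$ and $x_\omega-k\le\ell$. As $k\le n\le\ell$,
\begin{equation}\label{eq:window}
2^{r-k-1}<x_\omega\le2^{r+1}.
\end{equation}
Suppose first that $x_\omega>1/2$. Then $2^{j-1}<x_\omega\le2^j$ for some $j$ with $0\le j\le r+1$ and $k\ge r-j$. Lemma~\ref{lem:psi}(a) gives $\sum_{k\ge i}\Psi_{n-k}(j)\le3\Psi_{n-i}(j)$ and $\Psi_{d+1}(j+1)\ge\frac32\Psi_d(j)$. Hence, by Lemma~\ref{lem:count}(a), the number of such nodes, over all $k$, is at most
\[
C\Psi_n(r+1)+C\sum_{i=0}^r\Psi_{n-i}(r-i)\le C\Psi_n(r)\Big(1+\sum_{i\ge0}(2/3)^i\Big).
\]
Suppose next that $x_\omega\le1/2$. By \eqref{eq:window}, $k=r+i$ with $i\ge1$ and $x_\omega>2^{-i-1}$, so $g(Z_\omega)\ge c2^{-i}$. By Lemma~\ref{lem:growth}, the number of such nodes at depth $n-r-i$ is at most
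\[
C2^{i/2}S'_{n-r-i}\le C\big(2\sqrt2/3\big)^iS_{n-r}\le C\big(2\sqrt2/3\big)^i\Psi_n(r).
\]
This is summable in $i$, and \eqref{eq:count} yields $\cL_t\le\cL_0\le C\Psi_n(r)$.

\emph{Lower bound on $\cL_t$.} Let $k=\max(D+5,t)$. By Lemma~\ref{lem:count}(b), at least $c\Psi_n(r)$ nodes $\omega$ at depth $n-k$ satisfy $2\le2^{r-2-D}\le x_\omega\le2^{r-2}$. Consider the leaves $\omega w$ below such a node. If $w$ contains at most one $1$, then $x_{\omega w}\le2^{r-1}<\ell$. If $w$ contains at most one $0$, then
\[
x_{\omega w}\ge2^{k-1}(x_\omega-1)\ge2^{k-2}x_\omega\ge2^{r+1}>\ell.
\]
Thus $\omega$ has at least $k+1>t$ leaves of each kind, and it is not $t$-simple. This proves \eqref{eq:main1}.

\emph{Gap to capacity.} By \eqref{eq:IZ}, the last sum in \eqref{eq:gap} lies between $0$ and $N2^{-\ell}\le1$. By Lemma~\ref{lem:count}(b), at least $c\Psi_n(r)$ leaves have $1\le x_\omega\le2^{r-1}$. They are frozen and have $I_\omega\ge1/2$, so $N(I(W)-R)\ge c\Psi_n(r)$.

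Conversely, a frozen leaf has either $1/2<x_\omega\le2^r$ or $x_\omega\le1/2$. In the second case, $I_\omega\le2\sqrt{g(Z_\omega)}$ by \eqref{eq:IZ}. Since $S'_n\le C\Psi_n(0)$, Lemma~\ref{lem:count}(a) gives
\[
N(I(W)-R)\le 2S'_n+C\sum_{j=0}^r\Psi_n(j)\le C\sum_{j=0}^r\Psi_n(j).
\]
For $\ell\le N^\gamma$, Lemma~\ref{lem:psi}(c) bounds this by $C\Psi_n(r)$, which proves \eqref{eq:main2}.
\end{proof}

\begin{remark}[Latency and scaling exponent]
Take $\ell=\log(N/\pe)$. By \eqref{eq:main2}, any bound on the gap to capacity is a bound on the latency. In particular, the estimate $I(W)-R=O(N^{-1/\mu})$ of \cite{MHU16} returns the main theorem of \cite{MHCG}. Furthermore, Lemma~\ref{lem:psi}(a) gives $2^{-r}S_n\le\Psi_n(r)\le3\cdot2^rS_n$, and hence
\[
\log\cL_t=\log S_n+O(\log n).
\]
So $\cL_t=N^{1-1/\mu+o(1)}$ if and only if $W$ has scaling exponent $\mu$. Whether or not it has one, the bounds $3.579$ \cite{HAU14} and $4.63$ \cite{WLVG} give $N^{0.72}\le\cL_t\le N^{0.785}$ for every $W$ and all large $N$.
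\end{remark}

\begin{remark}[Limited parallelism]
With $P$ processing elements, a node with $2^k$ leaves costs $\lceil2^k/P\rceil\asymp1+2^k/P$ steps. For $\ell=\log(N/\pe)$, the terms $2^k$ add up to $O(N\log\log N)$ over the SSC tree \cite{HMFVCG}. This order is attained. Indeed, at each depth $d\le r-C$, all nodes have $x_\omega<\ell$ by \eqref{eq:x}, and a constant fraction have $x_\omega\ge c$ by \eqref{eq:I} and \eqref{eq:IZ}. The latter nodes are not $0$-simple. The latency is therefore $\Theta\big(N(I(W)-R)+\frac NP\log\log N\big)$, a two-sided form of the bound in \cite{HMFVCG}.
\end{remark}

\begin{corollary}[Fixed rate]
Fix $0<R<I(W)$, and let $\cA$ consist of the $\lfloor NR\rfloor$ leaves with the smallest Bhattacharyya parameters. Then $\cL_t\asymp N/\sqrt{\log N}$, with constants that also depend on $R$.
\end{corollary}

\begin{proof}
For each real $s$, the fraction of leaves with $\log x_\omega\ge n/2+s\sqrt n/2$ tends to $I(W)Q(s)$, where $Q$ is the standard normal tail \cite{HU10,HMTU13}. Hence the code is a threshold code with $r=n/2+O(\sqrt n)$. The term $k=n$ of $\Lambda_n(r)$ is $\binom nrS_0\asymp N/\sqrt n$. Conversely, $\binom kr\le C2^k/\sqrt r$ for $k\ge r$, and $S_{n-k}\le C\rho_0^{n-k}$ with $\rho_0<2$. So $\Lambda_n(r)\le CN/\sqrt n$.
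\end{proof}

\section{Lower Bound for Arbitrary Frozen Sets}\label{sec:any}

We now allow any information set. Fix $\pe\in(0,1)$, and call a polar code \emph{admissible} if its block error probability under SC decoding is at most $\pe$. In this section, $\ell=\log(N/\pe)$ and $r=\lceil\log\ell\rceil$.

\begin{theorem}[Optimal trade-off between latency and rate]\label{th:any}
Fix $t\ge0$.
\begin{enumerate}[(i)]
\item Every admissible code has $N(I(W)-R)\ge c\Lambda_n(r)$.
\item Uniformly in the integer $m$ with $3r\le m\le n$,
\begin{equation}\label{eq:tradeoff}
\min_{\text{admissible codes}}\big\{\cL_t+2^m(I(W)-R)\big\}\asymp\Lambda_m(r).
\end{equation}
\item For every $K>0$ there is $c_K>0$ such that every admissible code with $N(I(W)-R)\le K\Lambda_n(r)$ has $\cL_t\ge c_K\Lambda_n(r)$.
\end{enumerate}
\end{theorem}

By (i) and (iii), the code of \cite{MHCG} has the smallest possible order of gap to capacity, and the smallest order of latency among codes with such a gap. Part (ii) says how much latency can be saved by accepting a larger gap. The minimum is attained, up to a constant, by stopping the polarization at depth $m$, in the spirit of the pruned codes of \cite{WD19}.

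The converse on the gap in \cite{HAU14} is stated for codes with $\sum_{\omega\in\cA}Z_\omega\le\pe$. Working with the actual error probability is harder, because the error events of different bits are dependent \cite{ShuvalTal}. We get around this with the next lemma. It adapts the sharpened Fano inequality of Liu, van Handel, and Verd\'u \cite{LvHV} to a decoder that uses the frozen bits only in their natural order.

\begin{lemma}[Entropy of the information bits]\label{lem:fano}
Every admissible code satisfies
\[
\sum_{\omega\in\cA}(1-I_\omega)\le\sqrt N\,\log\frac{e}{1-\pe}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:any}]
Write $\Delta=I(W)-R$. For $3r\le m\le n$, let $\mathcal B_m$ be the set of nodes at depth $m$ with $2^{r-7-D}\le x_\omega\le2^{r-7}$. These nodes have $I_\omega\ge1/2$. Since $2^r\le Cn$ and $\log(4/3)<0.42$, Lemmas~\ref{lem:growth}--\ref{lem:count} give
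\begin{equation}\label{eq:B}
|\mathcal B_m|\ge c\Psi_m(r),\qquad \Psi_m(r)\ge2^{-r}S_m\ge c\,2^mN^{-0.42}.
\end{equation}
Moreover, $2^{r-6}<\ell/32$, so by \eqref{eq:IZ}
\begin{equation}\label{eq:noisy}
x_\omega\le2^{r-6}\quad\Longrightarrow\quad1-I_\omega\ge cN^{-1/16}.
\end{equation}

\emph{Part (i).} By \eqref{eq:noisy} and Lemma~\ref{lem:fano}, at most $CN^{9/16}$ leaves of $\mathcal B_n$ carry information. By \eqref{eq:B}, this number and $\sqrt N$ are both $o(\Psi_n(r))$. Hence \eqref{eq:gap} gives $N\Delta\ge c\Psi_n(r)$. It also follows that $\Delta>0$ and
\begin{equation}\label{eq:frozen}
\sum_{\omega\in\cF}I_\omega\le2N\Delta.
\end{equation}

\emph{Lower bound in (ii).} Since $\Delta>0$, decreasing $m$ by a constant lets us assume that $m\le n-t-2$. Each node $\omega\in\mathcal B_m$ is of one of three types.
\begin{itemize}
\item It is not $t$-simple. There are at most $\cL_t$ such nodes.
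\item It has at most $t$ information leaves. By \eqref{eq:I}, its frozen leaves have total capacity at least $2^{n-m-1}-t\ge2^{n-m-2}$. By \eqref{eq:frozen}, there are at most $8\cdot2^m\Delta$ such nodes.
\item It has at most $t$ frozen leaves. Then one of the $t+1$ nodes $\omega0^h10^{t-h}$, $0\le h\le t$, has only information leaves, and \eqref{eq:noisy} applies to that node. By \eqref{eq:I}, its leaves contribute at least $c2^{n-m}N^{-1/16}$ to the sum in Lemma~\ref{lem:fano}. So there are at most $C2^mN^{-7/16}$ such nodes.
\end{itemize}
The last count is $o(\Psi_m(r))$ by \eqref{eq:B}. Therefore $\cL_t+8\cdot2^m\Delta\ge c\Psi_m(r)$.

\emph{Upper bound in (ii).} Put information on all leaves below the nodes at depth $m$ with $x_\omega>\ell$, and freeze the other leaves. As $Z_{\omega0}+Z_{\omega1}\le2Z_\omega$, the error probability is at most $N2^{-\ell}=\pe$. This code has the same rate and the same SSC tree as a threshold code $\mathcal C(\ell,W,2^m)$. Since $m\le\ell\le2^{m/3}$, Theorem~\ref{th:main} bounds both $\cL_0$ and $2^m\Delta$ by $C\Lambda_m(r)$.

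\emph{Part (iii).} Let $m=n-k$ with $k$ fixed. Lemmas~\ref{lem:psi}(b) and \ref{lem:growth}(b) give
\[
\Lambda_n(r)\le9\sum_{h=r}^{4r}\binom hrS_{n-h}\le C\rho_0^k\Lambda_m(r),
\]
with $C$ independent of $k$. Hence $2^m\Delta\le CK(\rho_0/2)^k\Lambda_m(r)$. Choose $k$ so that this is at most half of the lower bound in \eqref{eq:tradeoff}. Then $\cL_t\ge c\Lambda_m(r)\ge c\rho_0^{-k}\Lambda_n(r)$.
\end{proof}

\section{The Logarithmic Factor for Erasure Channels}\label{sec:bec}

Let $W$ be the BEC with erasure probability $z$, and write $S_d(z)$ and $\cL_t(z)$ to show the dependence on $z$. The code is the one of \cite{MHCG}, with $\ell=\log(N/\pe)$.

\begin{theorem}[Latency for the BEC]\label{th:bec}
There is an absolute constant $\mu_*$ such that, for every $t\ge0$, $\pe\in(0,1)$, and $0<z_0<z_1<1$,
\begin{equation}\label{eq:bec}
\int_{z_0}^{z_1}S_n(z)\,dz\asymp N^{1-1/\mu_*},\qquad
\int_{z_0}^{z_1}\cL_t(z)\,dz\asymp N^{1-1/\mu_*}(\log N)^\beta,
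\end{equation}
where $\beta=-\log(2^{1-1/\mu_*}-1)>0$ and the constants may depend on $z_0,z_1$. Furthermore, the set of $z\in(0,1)$ for which $\cL_t(z)=O(N^{1-1/\mu_*})$ is meager.
\end{theorem}

The bounds of \cite{HAU14,MHU16} give $3.579\le\mu_*\le3.639$, and thus $0.61<\beta<0.63$. The theorem does not contradict \cite{MHCG}, whose exponent $\mu$ is defined by a strict inequality. It shows that this strictness cannot be dropped.

The proof rests on the following lemma. As in \cite{HAU14}, the average over $z$ is computed through the inverses of the two polarization maps.

\begin{lemma}[Averaged scaling law]\label{lem:bec}
There is $\rho_*\in[3/2,\rho_0]$ such that $\int_{z_0}^{z_1}S_d(z)\,dz\asymp\rho_*^d$ for all $d\ge0$, whenever $0<z_0<z_1<1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:bec}]
Define $\mu_*$ by $\rho_*=2^{1-1/\mu_*}$. The constants in Theorem~\ref{th:main} are uniform on $[z_0,z_1]$, and $r$ does not depend on $z$. Hence Lemma~\ref{lem:bec} and \eqref{eq:G} give
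\[
\int_{z_0}^{z_1}\cL_t(z)\,dz\asymp\rho_*^nG_{\rho_*}(r)\asymp\rho_*^n(\rho_*-1)^{-r}=\rho_*^n2^{\beta r}\asymp\rho_*^nn^\beta .
\]
For each integer $K$, consider the set of $z\in(0,1)$ such that $\Lambda_n(r)\le K\rho_*^n$ for all $n\ge K$. It is closed, because $\Lambda_n(r)$ is a polynomial in $z$, and by \eqref{eq:bec} it contains no interval. By Theorem~\ref{th:main}, every $z$ with $\cL_t(z)=O(\rho_*^n)$ belongs to one of these sets.
\end{proof}

\begin{remark}[Individual channels]
The same computation applies to any BMS channel with $S_d\asymp2^{d(1-1/\mu)}$. Such a channel has $\cL_t\asymp N^{1-1/\mu}(\log N)^{\beta}$ with $\beta=-\log(2^{1-1/\mu}-1)$. By \eqref{eq:main2}, its gap to capacity carries the same logarithmic factor.
\end{remark}

\begin{remark}[Comparison with numerical results]
In the BEC data of \cite{MHCG} for $\pe=10^{-3}$, the increase of $\log\cL_0$ from $n=26$ to $n=27$ is $0.774$, $0.749$, and $0.724$ at capacities $0.1$, $0.5$, and $0.9$. With $\mu_*\approx3.627$, the pure power law predicts $0.724$, while $N^{1-1/\mu_*}\ell^\beta$ predicts $0.749$. This is only an illustration, since \eqref{eq:bec} holds up to constant factors.
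\end{remark}

\section{Conclusions}\label{sec:concl}

For capacity-approaching polar codes on any BMS channel, the SSC latency is proportional to the block length times the gap to capacity. Neither pruning constituent codes of bounded dimension or redundancy, nor changing the frozen set at a comparable gap, improves this order. What remains is a question about polarization alone, namely whether $S_n\asymp N^{1-1/\mu}$ holds for each individual channel. We have proved this only on average over erasure channels. By Theorem~\ref{th:main}, a positive answer would give the latency of each channel in closed form.

\appendices

\section{Proof of Intermediate Lemmas}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $v=I_\omega(1-I_\omega)\le1/4$. By \eqref{eq:I}, the children of $\omega$ have capacities $I_\omega\pm\eta$ with $0\le\eta\le v$. They contribute $2v-2\eta^2\in[\frac32v,2v]$ to $S_{d+1}$, which proves (a).

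Let $z=Z_\omega$. By \eqref{eq:Z}, $Z_{\omega0}\le z(2-z)$ and
\[
1-Z_{\omega0}\le\frac{1-Z_{\omega0}^2}{1+z}\le\frac{(1-z^2)^2}{1+z}=(1-z)(1-z^2).
\]
Hence, for $\alpha>0$, we have $g(Z_{\omega0})^\alpha+g(Z_{\omega1})^\alpha\le\Gamma_\alpha(z)g(z)^\alpha$, where
\[
\Gamma_\alpha(z)=\big((2-z)(1-z^2)\big)^\alpha+\big(z(1+z)\big)^\alpha .
\]
This function is continuous on $[0,1]$ and equals $2^\alpha$ at both endpoints. By the Cauchy--Schwarz inequality, $\Gamma_{1/2}(z)^2\le2(2-z^2+z^3)<4$ on $(0,1)$. So $\rho_0=\max\Gamma_{1/2}<2$, and $S'_{d+1}\le\rho_0S'_d$.

Next, let $S''_d=\sum_{\omega\in\{0,1\}^d}g(Z_\omega)^{1/4}$. We have $\Gamma_{1/4}\le5/4$ outside a compact subinterval of $(0,1)$. On that subinterval, $I_\omega(1-I_\omega)\ge c$ by \eqref{eq:IZ}. Therefore $S''_{d+1}\le\frac54S''_d+CS_d$. Iterating and using (a),
\[
S''_d\le(5/4)^dS''_0+C\sum_{k=0}^{d-1}(5/4)^kS_{d-1-k}\le CS_d .
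\]
Also $I_\omega(1-I_\omega)\le\sqrt{2g(Z_\omega)}$ by \eqref{eq:IZ}. Thus $S_d\le\sqrt2S'_d\le\sqrt2S''_d\le CS_d$, which completes (b).

Finally, the nodes with $Z_\omega\notin[\delta,1-\delta]$ contribute at most $\sqrt2\,\delta^{1/4}S''_d$ to $S_d$. This is at most $S_d/2$ when $\delta$ is small. Each other node contributes at most $1/4$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
The recursion in (a) is Pascal's rule, and the value of $\Psi_0(j)$ follows from $\sum_k\binom kj3^{-k}=\frac322^{-j}$. The first pair of inequalities holds because $\frac32\le S_{d+1}/S_d\le3$ for all $d\in\mathbb Z$. Dividing the recursion by $\Psi_d(j+1)$ gives the second pair.

For (b), the ratio between the terms of index $k+1$ and $k$ in $\Psi_d(j)$ is
\[
\frac{k+1}{k+1-j}\cdot\frac{S_{d-k-1}}{S_{d-k}}.
\]
It is at most $\frac43\cdot\frac23=\frac89$ for $k\ge4j$, and at most $\frac52\cdot\frac13<\frac89$ for $k\ge d$. So the terms beyond the index $\min(d,4j)$ add up to at most $8$ times the term of that index.

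For (c), choose $\rho\in[\rho_0,2)$ with $1-1/\rho>\gamma$, and let $1\le j\le r$. On $j\le k\le n$, the sequences $\rho^kS'_{n-k}$ and $\binom kr/\binom kj$ are both nondecreasing. Chebyshev's sum inequality with weights $\binom kj\rho^{-k}$ gives
\[
G_\rho(r)\sum_{k=j}^n\binom kjS'_{n-k}\le G_\rho(j)\sum_{k=r}^n\binom krS'_{n-k}.
\]
The probability in \eqref{eq:G} tends to $1$ uniformly for indices up to $\gamma n+1$. Hence, by (b) and Lemma~\ref{lem:growth}(b), $\Psi_n(j)\le C(\rho-1)^{r-j}\Psi_n(r)$. Summing over $j$ and using $\Psi_n(0)\le2\Psi_n(1)$ proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
\emph{Part (a).} With $s=2^{-j}$, define
\[
F_d(j)=\sum_{\omega\in\{0,1\}^d}Z_\omega^s(1-Z_\omega^s).
\]
A node with $2^{j-1}<x_\omega\le2^j$ contributes at least $1/5$, so it suffices to show that $F_d(j)\le C\Psi_d(j)$. Since $Z_{\omega1}=Z_\omega^2$, $Z_\omega\le Z_{\omega0}\le2Z_\omega$, and $2^s\le1+s$, we have for $j\ge1$
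\begin{equation}\label{eq:Frec}
F_{d+1}(j)\le(1+s)F_d(j)+F_d(j-1).
\end{equation}
For $j\le1$, $F_d(j)\le S'_d\le C\Psi_d(j)$. For $d=0$, $F_0(j)\le s\ln(1/Z(W))\le C\Psi_0(j)$. Let $C_1$ be a constant valid in both cases, and set $C_j=C_{j-1}/(1-2^{1-j})$ for $j\ge2$. This sequence is increasing and bounded.

We show by induction on $d$ that $F_d(j)\le C_j\Psi_d(j)$ for all $j\ge1$. For $j\ge2$, \eqref{eq:Frec} and $\Psi_d(j)\le2\Psi_d(j-1)$ give
\[
F_{d+1}(j)\le C_j\Psi_d(j)+(2sC_j+C_{j-1})\Psi_d(j-1)=C_j\Psi_{d+1}(j),
\]
as required.

\emph{Part (b).} Call a node $u$ \emph{central} if $Z_u\in[\delta,1-\delta]$, that is, if $x_u\in[x_-,x_+]$ with $x_-=-\log(1-\delta)$ and $x_+=-\log\delta$. Fix an integer $a\ge1$ with $2^{a-1}x_-\ge\max(12,2x_+)$. Set
\[
b=a+\lceil\log x_+\rceil,\qquad D=b+1,\qquad i=j-b.
\]
Then $1\le i\le0.6(d-a)$.

For $i\le k\le\min(d-a,4i)$, consider the words $w$ of length $k$ with exactly $i$ ones. Let $n_h(w)$ be the number of zeros of $w$ that are preceded by exactly $h$ ones. For uniformly random $w$, each of $n_0,\dots,n_i$ has mean $(k-i)/(i+1)\le3$. By Markov's inequality, at least half of the words satisfy $\sum_h2^{-h}n_h(w)\le12$.

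Take such a word $w$ and a central node $u$ at depth $d-a-k$, and let $\omega=u1^aw$. If a prefix $w'$ of $w$ contains $h$ ones, then \eqref{eq:x} gives
\begin{equation}\label{eq:escape}
x_{u1^aw'}\ge2^h(2^ax_u-12)\ge2^{h+a-1}x_->x_+ .
\end{equation}
In particular, $2^{j-D}\le2^{i+a-1}x_-\le x_\omega\le2^{i+a}x_+\le2^j$.

By \eqref{eq:escape}, the longest central prefix of $\omega$ has length between $|u|$ and $|u|+a-1$. So each $\omega$ arises from at most $a$ values of $k$. By Lemmas~\ref{lem:growth}(c) and \ref{lem:psi}(b), the number of distinct nodes obtained is at least
\[
\frac1a\sum_{k=i}^{\min(d-a,4i)}\binom kiS_{d-a-k}\ge\frac{\Psi_{d-a}(j-b)}{9a}\ge c\Psi_d(j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fano}]
We use the reverse hypercontractive inequality of Mossel, Oleszkiewicz, and Sen \cite{MOS13}, in the form applied in \cite{LvHV}. Let $Y$ have independent coordinates and let $p\in(0,1)$. Let $\mathsf T$ be the averaging operator that resamples each coordinate from its own law, independently with probability $p$. Then every $f\ge0$ satisfies
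\begin{equation}\label{eq:rhc}
\mathbb E\log\mathsf Tf(Y)\ge\frac1p\log\mathbb E f(Y)^p .
\end{equation}

Let the encoder input $U$, frozen positions included, be uniform on $\{0,1\}^N$, and let $Y$ be the channel output. Let $f_u(y)\in[0,1]$ be the probability that the SC decoder returns $u$ when it is given $y$ and the frozen values $u_\cF$. Given $U=u$, the coordinates of $Y$ are independent and $\mathbb Ef_u(Y)\ge1-\pe$. Denote the corresponding operator by $\mathsf T_u$. Since $f_u^p\ge f_u$, \eqref{eq:rhc} gives
\begin{equation}\label{eq:rhc2}
\mathbb E\big[\log\mathsf T_uf_u(Y)\mid U=u\big]\ge\frac1p\log(1-\pe).
\end{equation}
On the output alphabet, define the probability kernel
\[
\mathsf K(y,\cdot)=\frac{(1-p)\delta_y+pW(\cdot\mid0)+pW(\cdot\mid1)}{1+p}.
\]
It does not depend on $u$, and $\mathsf T_uf_u\le(1+p)^N\mathsf K^{\otimes N}f_u$.

Put $q(u\mid y)=2^{-|\cF|}\mathsf K^{\otimes N}f_u(y)$. This is the law of the following experiment: perturb $y$ by $\mathsf K^{\otimes N}$, and run the SC decoder on the result, drawing each frozen bit uniformly when its turn comes. Under $q(\cdot\mid y)$, each frozen bit is therefore uniform given the earlier bits. Write $U_{<\omega}$ for the bits that precede $U_\omega$ in the decoding order. By the chain rule and Gibbs' inequality,
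\[
-\mathbb E\log q(U\mid Y)\ge|\cF|+\sum_{\omega\in\cA}H(U_\omega\mid Y,U_{<\omega})=|\cF|+\sum_{\omega\in\cA}(1-I_\omega).
\]
By \eqref{eq:rhc2}, the left side is at most $|\cF|+N\log(1+p)+\frac1p\log\frac1{1-\pe}$. Taking $p=N^{-1/2}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bec}]
For the BEC, $S_0=g$ and $S_{d+1}(z)=S_d(z^2)+S_d(2z-z^2)$. Let $d\nu=dz/g(z)$ on $(0,1)$. A change of variables gives, for $v\ge0$,
\begin{equation}\label{eq:dual}
\int v\,S_{d+1}\,d\nu=\int(\mathcal Kv)\,S_d\,d\nu,
\end{equation}
where
\[
\mathcal Kv(y)=\frac{1+\sqrt y}{2}\,v(\sqrt y)+\frac{1+\sqrt{1-y}}{2}\,v\big(1-\sqrt{1-y}\big).
\]

\emph{An invariant cone.} Let $\mathcal V$ be the set of positive functions $v$ such that $v(y)/y$ is nonincreasing and $v(y)/(1-y)$ is nondecreasing. It contains $1$ and $g$, and it is closed under sums and under the reflection $y\mapsto1-y$. Let $v\in\mathcal V$ and $s=\sqrt y$. The first term of $\mathcal Kv$, divided by $y$ and by $1-y$, equals
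\[
\frac{1+s}{2s}\cdot\frac{v(s)}{s}\qquad\text{and}\qquad\frac{v(s)}{2(1-s)},
\]
respectively. So this term is in $\mathcal V$, and by reflection so is the second. Hence $\mathcal K$ preserves $\mathcal V$. Every $v\in\mathcal V$ satisfies $2g(y)v(1/2)\le v(y)\le2v(1/2)$, and therefore
\begin{equation}\label{eq:harnack}
g(y)\int_0^1v(z)\,dz\le v(y)\le6\int_0^1v(z)\,dz.
\end{equation}

\emph{Super- and submultiplicativity.} Let $a_d=\int_0^1S_d\,dz$ and $b_d=\int S_d\,d\nu$, so that $a_d\le b_d$. By \eqref{eq:dual}, $a_d=\int_0^1\mathcal K^dg\,dz$ and $b_d=\int_0^1\mathcal K^d1\,dz$. Then \eqref{eq:harnack} gives
\begin{equation}\label{eq:fekete}
a_{d+k}=\int(\mathcal K^dg)S_k\,d\nu\ge a_da_k,\qquad b_{d+k}=\int(\mathcal K^d1)S_k\,d\nu\le6b_db_k .
\end{equation}

\emph{Comparison of $a_d$ and $b_d$.} We have $S_1=2g(1-g)\ge\frac32g$, with equality in $(0,1)$ only at $z=1/2$. Applying this twice shows that the polynomial $S_2/g$ is strictly larger than $9/4$ on $[0,1]$. Hence $S_{d+2}\ge\sigma^2S_d$ for some $\sigma>3/2$, and $a_{d+k}\ge c\sigma^ka_d$.

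On the other hand, $\mathcal K1(y)=1+(\sqrt y+\sqrt{1-y})/2$ tends to $3/2$ at both endpoints. Fixing $\sigma'\in(3/2,\sigma)$, we get $b_{d+1}\le\sigma'b_d+Ca_d$. Iterating gives $b_d\le Ca_d$.

By \eqref{eq:fekete} and Fekete's lemma, $a_d^{1/d}$ and $b_d^{1/d}$ converge to a common limit $\rho_*$, and
\[
a_d\le\rho_*^d\le6b_d\le Ca_d .
\]

\emph{Restriction to an interval.} Since $b_d\le Ca_d$, there is $\varepsilon>0$ such that $\int_\varepsilon^{1-\varepsilon}S_d\,dz\ge a_d-\varepsilon b_d\ge a_d/2$ for all $d$. By polarization \cite{Ari09}, as $k\to\infty$, the fraction of words $\omega\in\{0,1\}^k$ with $Z_\omega(z_0)<\varepsilon$ tends to $1-z_0$. The fraction with $Z_\omega(z_1)\le1-\varepsilon$ tends to $1-z_1<1-z_0$. So for some $k$ and $\omega$, the increasing map $z\mapsto Z_\omega(z)$ sends $[z_0,z_1]$ onto a superset of $[\varepsilon,1-\varepsilon]$. Its derivative is at most $2^k$, and hence
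\[
a_{d+k}\ge\int_{z_0}^{z_1}S_{d+k}(z)\,dz\ge\int_{z_0}^{z_1}S_d(Z_\omega(z))\,dz\ge2^{-k-1}a_d .
\]
This proves the estimate, the finitely many depths below $k$ being absorbed in the constants. Finally, $3/2\le\rho_*\le\rho_0$ by Lemma~\ref{lem:growth}.
\end{proof}

\end{document}
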